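\documentclass[article,oneside,reqno,11pt]{memoir}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\av}{\mathrm{av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{chapter}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Weighted Bergman kernels on orbifolds\\ via peaked sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ross and Thomas that suitably
weighted sums of Bergman kernels on a cyclic K\"ahler orbifold have a global
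asymptotic expansion. It rests on the mean value property and H\"ormander's
estimate, and assumes no earlier expansion on either manifolds or orbifolds.
\end{abstract}

\chapter{Introduction}

Let $(L,h)$ be a hermitian holomorphic line bundle with curvature
$-2\pi\sqrt{-1}\,\omega$ over a compact K\"ahler manifold $(X,\omega)$ of
dimension $n$. Choose a basis $\{s_\nu\}$ of $H^0(L^k)$ that is orthonormal
for the $L^2$-inner product defined by $h$ and $dV=\omega^n/n!$, and form the
Bergman kernel
\[ B_k(x)=\sum_\nu|s_\nu(x)|^2. \]
By results of Tian \cite{Ti}, Catlin \cite{Ca}, Zelditch \cite{Ze} and Lu
\cite{Lu}, this has a $C^\infty$ asymptotic expansion
\begin{equation}\label{eq:manifold}
B_k=k^n+\tfrac12\Scal(\omega)k^{n-1}+\cdots\qquad\text{as }k\to\infty.
\end{equation}

From here on $X$ is an orbifold with cyclic stabilisers, and then
\eqref{eq:manifold} can fail. The reason is visible on $\C/(\ZZ/2)$, with
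$h=e^{-|z|^2}$ and the generator acting as $-1$ on both $z$ and $L$. Only the
monomials whose degree has the parity of $k$ give sections of $L^k$, so
\[ B_k(z)=k+(-1)^k\,ke^{-2k|z|^2}. \]
At the origin the oscillating term is as large as the main one. However, its
contribution to $\sum_i\binom Ji B_{k+i}$ is, up to sign, the $J$th difference
in $k$ of $ke^{-2k|z|^2}$, and this is $O(k^{1-J})$ uniformly in $z$. Ross and
Thomas discovered that weighted sums remove the oscillation in general,
provided that $L$ has the following property.

\begin{defn}\cite{RT}
A positive orbifold line bundle $L$ is \emph{orbi-ample} if the stabiliser of
each point $x$ acts faithfully on the fibre $L_x$.
\end{defn}

\begin{thm}[Ross--Thomas]\label{thm:main}
Let $L$ be an orbi-ample line bundle over a compact K\"ahler orbifold
$(X,\omega)$ of dimension $n$ with cyclic stabilisers, and let $h$ be a metric
on $L$ with curvature $-2\pi\sqrt{-1}\,\omega$. Let $N,r\ge0$, and take
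positive constants $c_i$, indexed by a finite set of nonnegative integers, such
that
\begin{equation}\label{eq:condition}
\sum_{i\equiv u\ \mathrm{mod}\ m}i^pc_i=\frac1m\sum_i i^pc_i
\qquad\text{for all $u$ and }0\le p\le N+r
\end{equation}
whenever $m$ is the order of a stabiliser. Then there are smooth functions
$b_0,\dots,b_N$ on $X$ with
\[
B_k^{\orb}:=\sum_ic_iB_{k+i}=\sum_{j=0}^Nb_jk^{n-j}+O(k^{n-N-1})
\]
in the $C^{2r}$-norm. Each $b_j$ is a universal polynomial in the $c_i$ and the
derivatives of $\omega$, the first two being
\[
b_0=\sum_ic_i,\qquad b_1=\sum_ic_i\Big(ni+\frac12\Scal(\omega)\Big).
\]
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.7]{RT}, with the improvement from $C^r$ to $C^{2r}$ due
to Dai, Liu and Ma \cite{DLM2}. Both of these proofs start from a full
off-diagonal expansion. Ross and Thomas use the local reproducing kernels of
Berman, Berndtsson and Sj\"ostrand \cite{BBS}, which are built with almost
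holomorphic extensions and a symbol calculus. They then compare these pointwise
with the global kernel. (Kim and Ross \cite{KR} have recently adapted this route
to abelian stabilisers of rank two.) The note \cite{DLM2} starts from the
expansion of $B_k$ near the orbifold locus, obtained in \cite{DLM1} from an
off-diagonal analysis of the heat kernel.
\end{rmk}

Our strategy is to carry out the cancellation \emph{before} expanding anything.
In Section \ref{sec:bergman} we show that the reproducing kernel solves an
integral equation with a small explicit kernel. Iterating it expresses $B_k$,
to any accuracy, as a finite sum of integrals of the form
$k^{nd}\int Ae^{-kW}$. This step uses only $L^2$-norms of sections, so it needs
no pointwise $\bar\partial$-estimates or Cauchy estimates. In Section
\ref{sec:local} we remove the oscillating terms by differentiating in $k$ under
the integral sign, and expand the others by Taylor's theorem. Section
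\ref{sec:global} identifies the coefficients. The one analytic result that we
quote is H\"ormander's estimate. In particular \eqref{eq:manifold} is not
assumed, and comes out as the case of trivial stabilisers.

\subsection*{Interpretation using polygons}

In a chart $U\to U/G$, each of our integrals runs over polygonal paths from
$gx$ to $x$, for some $g\in G$. Roughly speaking, $\Re W$ is the energy of the
path, and $\Im W$ is the symplectic area enclosed by the loop that it traces in
$U/G$. Area is bounded by a multiple of energy, so $|W|\le C\Re W$ (Lemma
\ref{lem:polygon}). Thus $e^{-kW}$ behaves like the function $e^{-2k|z|^2}$ in
the example: each derivative in $k$ gains a factor $k^{-1}$.\medskip

\noindent\textbf{Conventions:} As in \cite{RT}, the groups in orbifold charts
act effectively, fixed loci of codimension one are allowed, and smoothness and
$C^l$-norms refer to the charts upstairs. If
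$\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi$ then
$\Scal(\omega)=-\sum\phi^{\alpha\bar\beta}\partial_\alpha\bar\partial_\beta
\log\det(\phi_{\gamma\bar\delta})$, where subscripts on $\phi$ denote
derivatives. Polynomials in the derivatives of $\omega$ are evaluated at a point
in any holomorphic coordinates for which $(\phi_{\alpha\bar\beta})$ is the
identity there. Constants $C$ are independent of $k$. A function of $x$ is
$O(k^{-\infty})$ if it and each of its derivatives decay uniformly faster than
every power of $k$.

\subsection*{Acknowledgments}

Several ideas below are borrowed. Peaked sections corrected by H\"ormander's
estimate come from Tian \cite{Ti}. Recovering an orthogonal projection by
iteration from an explicit kernel built on the Levi polynomial is the method of
Kerzman and Stein \cite{KS} and Ligocka \cite{Li} for strictly pseudoconvex
domains. Local reproducing formulae are combined with H\"ormander's estimate in
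\cite{BBS}, and by Hezari, Kelleher, Seto and Xu \cite{HKSX}, who also perturb
the Gaussian model. Averaging over $G$, and reading \eqref{eq:condition} as
vanishing at roots of unity, are taken from \cite{RT}. Lemma \ref{lem:polygon}
extends to polygons an estimate made there for a single edge. That a derivative
in $x$ costs only $k^{1/2}$ was observed in \cite{DLM2}.

\chapter{Bergman Kernels}\label{sec:bergman}

Let $X,L,h,N,r$ be as in Theorem \ref{thm:main}. The $c_i$ play no part until
Proposition \ref{prop:twisted}. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
inner product and norm of $L^2(X,L^k)$, and $\Pi$ for the orthogonal projection
onto $H^0(L^k)$. We use H\"ormander's estimate in this form: for all large $k$
and all smooth sections $s$ of $L^k$,
\begin{equation}\label{eq:hormander}
\|s-\Pi s\|^2\le Ck^{-1}\|\bar\partial s\|^2.
\end{equation}
As on a manifold, it follows from the Bochner--Kodaira identity and the Hodge
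theorem, proved for orbifolds by Baily \cite{Ba}. See \cite[section 5.4]{MM} or
\cite[section 2]{KR}.\smallskip

Fix a point of $X$, with stabiliser $G$ of order $m$, and a chart $U\to U/G$
centred there, where $U\subset\C^n$ is a ball on which $G$ acts unitarily.
Averaging a holomorphic frame of $L$ against the character of $G$ on $L_0$, and
shrinking $U$, gives a frame that transforms by a character. Its norm is
$e^{-\phi/2}$, where $\phi$ is invariant and smooth on $\overline U$. Then
$\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi$, and $dV$ is Lebesgue
measure times $\mu=\pi^{-n}\det(\phi_{\alpha\bar\beta})$.

We always express sections in the corresponding frame \emph{of unit norm}. A
section of $L^k$ over $U/G$ is then a function $s$ on $U$ with
\[ s(gy)=\lambda(g)^ks(y)\qquad\text{for }g\in G, \]
and it is holomorphic when $se^{k\phi/2}$ is. Here $\lambda$ is a character of
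$G$, faithful because $L$ is orbi-ample. For $x\in U$ put
$K_x=\sum_\nu\overline{s_\nu(x)}\,s_\nu\in H^0(L^k)$, so that
\[
s(x)=(s,K_x)\ \text{ for }s\in H^0(L^k),\qquad B_k(x)=\|K_x\|^2.
\]
Any $u\in C^\infty_c(U)$ gives a smooth global section
$u^\av(y)=\sum_g\lambda(g)^{-k}u(gy)$, extended by zero. Since integrals over
$U/G$ are $1/m$ times those over $U$,
\begin{equation}\label{eq:unfold}
(s,u^\av)=\int_Us\,\bar u\,dV\quad\text{for every section $s$, and so}\quad
\Pi u^\av=\int_Uu(y)K_y\,dV(y).
\end{equation}

We now write down two Gaussians peaked at $x$. One is nearly holomorphic, and
the other nearly reproduces the value at $x$. For $x,y\in U$ and $v=y-x$ let
\[
\ell=\sum\phi_\alpha(x)v_\alpha+\tfrac12\sum\phi_{\alpha\beta}(x)v_\alpha v_\beta,
\qquad H=\sum\phi_{\alpha\bar\beta}(x)v_\alpha\bar v_\beta,
\]
and define
\[
w_0(x,y)=\tfrac12\big(\phi(y)-\phi(x)\big)-\ell,\qquad
w_1(x,y)=H-\overline{w_0(x,y)}.
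\]
Taylor's formula $\phi(y)-\phi(x)=2\Re\ell+H+O(|v|^3)$ shows that, after
shrinking $U$, there is a $\kappa>0$ such that both $w=w_0$ and $w=w_1$ satisfy
\begin{equation}\label{eq:phase}
w=\tfrac12H-\sqrt{-1}\Im\ell+O(|v|^3),\qquad\Re w\ge\kappa|v|^2.
\end{equation}
Let $3\rho$ be the radius of $U$, and $U_1,U_2$ the concentric closed balls of
radii $\rho,2\rho$. Set $M=4n+8r+2N+3$, and take a smooth radial cutoff $\chi$
on $\C^n$, equal to $1$ near $0$ and supported in $|v|<\rho/M$. For $x\in U_2$
define
\[
E(x,y)=k^n\chi(v)e^{-kw_0(x,y)},\qquad
F(x,y)=k^n\chi(v)\frac{\mu(x)}{\mu(y)}e^{-kw_1(x,y)},
\]
and $R=F-E$. These kernels are unchanged by $(x,y)\mapsto(gx,gy)$. Put
$e_x=E(x,\cdot)^\av$ and $f_x=F(x,\cdot)^\av$. We regard $e$, $f$ and $K$ as
smooth functions of $x$ with values in the Hilbert space $L^2(X,L^k)$.

\begin{lem}\label{lem:peaks}
The following hold uniformly for $x\in U_2$.
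\begin{enumerate}
\item[(i)] $\Pi e_x=e_x+O(k^{-\infty})$.
\item[(ii)] $\Pi f_x=\gamma(x)K_x$ for a real function $\gamma=1+O(k^{-\infty})$.
\item[(iii)] $\int|R(x,y)|\,dV(y)=O(k^{-1/2})$.
\item[(iv)] The $x$-derivatives of order $l\ge0$ of $R(x,y)$ and of $K_x$ are
$O(k^{n+l})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $E(x,y)e^{k\phi(y)/2}=k^n\chi(v)e^{k\phi(x)/2+k\ell}$, and $\ell$ is
holomorphic in $y$. So $\bar\partial e_x$ is the sum of the $G$-translates of
$k^ne^{-kw_0}\bar\partial\chi$. As $\bar\partial\chi$ vanishes near $v=0$, this
and all its $x$-derivatives are exponentially small by \eqref{eq:phase}. Now
apply \eqref{eq:hormander} to $e_x$ and its $x$-derivatives.

(ii) If $s\in H^0(L^k)$, then $s(y)e^{kw_0(x,y)}$ is holomorphic in $y$ and
equals $s(x)$ at $y=x$. The weight $\chi e^{-kH}$ is unchanged when $v$ is
multiplied by a unit complex number. So by \eqref{eq:unfold} and the mean value
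property,
\[
(s,f_x)=k^n\mu(x)\int se^{kw_0}\,\chi e^{-kH}dv=\gamma(x)s(x),
\quad\text{where }\ \gamma=k^n\mu(x)\int\chi e^{-kH}dv.
\]
Finally $k^n\mu(x)\int_{\C^n}e^{-kH}dv=1$, and $1-\chi$ vanishes near $0$, so
$\gamma=1+O(k^{-\infty})$.

(iii) Since $\mu(x)/\mu(y)=1+O(|v|)$, \eqref{eq:phase} gives
\begin{equation}\label{eq:R}
|R(x,y)|\le Ck^n\big(|v|+k|v|^3\big)e^{-\kappa k|v|^2},
\end{equation}
whose integral is $O(k^{-1/2})$.

(iv) The bound is clear for $E$ and $F$. It follows for $R=F-E$, and for
$K=\gamma^{-1}\Pi f$.
\end{proof}

Let $R$ act on functions of $x$ by $(R\xi)(x)=\int R(x,y)\xi(y)\,dV(y)$. Acting
on the first variable of $E$, we get the explicit kernel
\[ Q=E+RE+\dots+R^{M-1}E. \]
It is defined for $x\in U_1$, because $M$ steps of length less than $\rho/M$
starting in $U_1$ stay in $U_2$.

\begin{prop}\label{prop:approx}
In $C^{2r}(U_1)$ we have
\[
B_k=\sum_{g\in G}\lambda(g)^k\,T^g_k+O(k^{n-N-1}),\quad\text{where }\
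T^g_k(x)=\int Q(gx,y)\overline{Q(x,y)}\,dV(y).
\]
\end{prop}

\begin{proof}
By \eqref{eq:unfold}, $\Pi f-\Pi e=RK$. Lemma \ref{lem:peaks} turns this into
the integral equation
\[ K=e+RK+O(k^{-\infty})\qquad\text{on }U_2. \]
Substituting it into itself repeatedly gives
\[
K=q+R^MK+O(k^{-\infty})\quad\text{on }U_1,\qquad\text{where }q_x=Q(x,\cdot)^\av.
\]
Derivatives of $R^MK$ fall only on the outermost kernel. Using (iv) for this
kernel and for $K$, and (iii) for the other $M-1$ kernels, we find
\[
\|K-q\|_{C^{2r}(U_1)}\le Ck^{n+2r}\,k^{-(M-1)/2}\,k^n=Ck^{-2r-N-1}.
\]
Since $\|K\|_{C^{2r}(U_1)}=O(k^{n+2r})$, it follows that
$B_k(x)=\|q_x\|^2+O(k^{n-N-1})$ in $C^{2r}$. By \eqref{eq:unfold},
\[
\|q_x\|^2=\sum_g\lambda(g)^{-k}\int Q(x,gy)\overline{Q(x,y)}\,dV(y).
\]
To finish, use $Q(x,gy)=Q(g^{-1}x,y)$ and replace $g$ by $g^{-1}$.
\end{proof}

\chapter{Local expansion}\label{sec:local}

Fix $g\in G$. Substituting $R=F-E$ and multiplying out, we see that $T^g_k$ is a
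finite sum of integrals
\begin{equation}\label{eq:I}
I_k(x)=k^{nd}\int_{U^{d-1}}A(x,z)\,e^{-kW(x,z)}dz,\qquad
W=\sum_{j=1}^dw^{(j)}(z_{j-1},z_j).
\end{equation}
Here $2\le d\le2M$ and $z=(z_1,\dots,z_{d-1})$, with endpoints $z_0=gx$ and
$z_d=x$. Each $w^{(j)}$ is one of $w_0,w_1,w_0^*,w_1^*$, where
$w^*(x,y)=\overline{w(y,x)}$. The amplitude $A$ is, up to sign, the product of
the cutoffs $\chi(z_j-z_{j-1})$ and integer powers of the $\mu(z_j)$. For
$x\in U_1$ it is supported in $z\in U_2^{d-1}$. Neither $A$ nor $W$ depends on
$k$, so we may let $k\ge1$ be real.

\begin{lem}\label{lem:polygon}
Let $\sigma=\big(\sum_{j=1}^d|z_j-z_{j-1}|^2\big)^{1/2}$. Then for
$(x,z)\in U^d$,
\[
\Re W\ge\kappa\sigma^2,\qquad|W|\le C\sigma^2,\qquad|\nabla W|\le C\sigma.
\]
\end{lem}

\begin{proof}
The first inequality is immediate from \eqref{eq:phase}. The same formula shows
that each of the four possible phases has the form
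\[ w(x,y)=\theta_x(y-x)+O(|y-x|^2), \]
where $\theta=\frac12(\bar\partial\phi-\partial\phi)$ is a purely imaginary
$G$-invariant $1$-form. The point $o=\frac1m\sum_{t=0}^{m-1}g^tx$ is fixed by
$g$. Since $|g^tx-x|\le t|gx-x|\le C\sigma$, every $z_j$ lies within $C\sigma$
of $o$. So replacing each $\theta_{z_{j-1}}$ by $\theta_o$ costs $O(\sigma^2)$,
and the sum then telescopes:
\[ W=\theta_o(x-gx)+O(\sigma^2). \]
Invariance gives $\theta_o\circ g=\theta_o$, so the first term is zero. This
proves the second inequality. It implies that $\nabla W$ vanishes wherever
$\sigma$ does, and in particular at $(o,\dots,o)$. That point is within
$C\sigma$ of $(x,z)$, which gives the third.
\end{proof}

\begin{prop}\label{prop:twisted}
If $g\ne1$ and the $c_i$ satisfy \eqref{eq:condition}, then
\[
\sum_ic_i\,\lambda(g)^{k+i}\,T^g_{k+i}=O(k^{n-N-1})\qquad\text{in }C^{2r}(U_1).
\]
\end{prop}

\begin{proof}
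Put $J=N+r+1$ and $\zeta=\lambda(g)$, an $m$th root of unity different from $1$.
Grouping the $i$ by their residues mod $m$, \eqref{eq:condition} gives
$\sum_ii^pc_i\zeta^i=0$ for $0\le p<J$. So the polynomial $\sum_ic_i\zeta^it^i$
is divisible by $(t-1)^J$. Letting $t$ act as the shift $k\mapsto k+1$, we see
that $\sum_ic_i\zeta^iI_{k+i}$ is a fixed linear combination of shifts of the
$J$th difference of $I_k$. That difference is an average of $\partial_k^JI$ over
$[k,k+J]$. It is therefore enough to show that
\begin{equation}\label{eq:symbol}
\|\partial_k^JI_k\|_{C^{2r}(U_1)}=O(k^{n-J+r}).
\end{equation}

Now $\partial_k^J(k^{nd}e^{-kW})=k^{nd-J}P(kW)e^{-kW}$ for a fixed polynomial
$P$. Any $x$-derivative of $kW$ of order $l$ is bounded by
$Ck^{l/2}(1+k\sigma^2)$: this is Lemma \ref{lem:polygon} for $l=0,1$, and is
trivial for $l\ge2$. By the chain rule, the $x$-derivatives of
$A\,P(kW)e^{-kW}$ of order at most $2r$ are bounded by
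$Ck^re^{-\kappa k\sigma^2/2}$. Taking the first $d-1$ edges $z_j-z_{j-1}$ as
variables shows that $\int e^{-\kappa k\sigma^2/2}dz\le Ck^{-n(d-1)}$, and
\eqref{eq:symbol} follows.
\end{proof}

The remaining term is handled by Laplace's method.

\begin{prop}\label{prop:untwisted}
There are smooth functions $a_0,\dots,a_N$ on $U_1$ such that
\[
T^1_k=\sum_{j=0}^Na_jk^{n-j}+O(k^{n-N-1})\qquad\text{in }C^{2r}(U_1).
\]
\end{prop}

\begin{proof}
Take $g=1$ in \eqref{eq:I} and substitute $z_j=x+\epsilon u_j$, abbreviated to
$z=x+\epsilon u$. Then $I_k(x)=k^nS(x,k^{-1/2})$, where
\begin{equation}\label{eq:S}
S(x,\epsilon)=\int_{\C^{n(d-1)}}A(x,x+\epsilon u)
\exp\big(-\epsilon^{-2}W(x,x+\epsilon u)\big)\,du.
\end{equation}
By Lemma \ref{lem:polygon}, $W$ and $\nabla W$ vanish at $u=0$, so
\[
\epsilon^{-2}W(x,x+\epsilon u)
=\int_0^1(1-t)\,\nabla_z^2W(x,x+t\epsilon u)(u,u)\,dt.
\]
This is smooth across $\epsilon=0$. On the support of the integrand of
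\eqref{eq:S}, its derivatives in $(x,\epsilon)$ are bounded by polynomials in
$|u|$, and its real part is at least $|u|^2/C$, again by Lemma
\ref{lem:polygon}. We may therefore differentiate under the integral sign, and
$S$ is smooth on $U_1\times[-1,1]$. The substitution $u\mapsto-u$ shows that $S$
is even in $\epsilon$. Its Taylor expansion at $\epsilon=0$ is thus an expansion
in powers of $\epsilon^2=k^{-1}$, valid with any number of $x$-derivatives.
\end{proof}

\chapter{Global Expansion}\label{sec:global}

It remains to patch the local coefficients together and to identify them.

\begin{lem}\label{lem:coefficients}
The $a_j$ define smooth functions on $X$, which are universal polynomials in the
derivatives of $\omega$. Moreover $a_0=1$ and $a_1=\frac12\Scal(\omega)$.
\end{lem}

\begin{proof}
Suppose that $x\in U_1$ has trivial stabiliser. For $g\ne1$ we have
$\sigma\ge|gx-x|/\sqrt d>0$ in \eqref{eq:I}, so $T_k^g(x)$ decays exponentially.
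Propositions \ref{prop:approx} and \ref{prop:untwisted} then give
\[ B_k(x)=\sum_{j=0}^Na_j(x)k^{n-j}+O(k^{n-N-1}), \]
so $a_j(x)$ depends only on the image of $x$ in $X$. Such points are dense, so
the $a_j$ are invariant and agree on overlaps of charts. By continuity it also
suffices to prove the other claims at such a point. We take it to be the centre
of a chart with $G$ trivial and
$\phi_{\alpha\bar\beta}(0)=\delta_{\alpha\beta}$.

Multiplying the frame by the exponential of a holomorphic polynomial, we remove
the purely holomorphic and antiholomorphic terms from the Taylor series of
$\phi$, to as high an order as we like. The other Taylor coefficients are
derivatives of $\omega$. The quadratic part at the origin of each of
$w_0,w_1,w_0^*,w_1^*$ is now
$\frac12|x|^2+\frac12|y|^2-\sum y_\alpha\bar x_\alpha$. Hence by \eqref{eq:S},
$\partial_\epsilon^{2j}S(0,0)$ is the integral of a fixed Gaussian against a
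polynomial in $u$ whose coefficients are universal polynomials in the
derivatives of $\omega$. So $a_j(0)$ is such a polynomial too.

To find $a_0$ and $a_1$, use K\"ahler normal coordinates, in which
$\phi=|y|^2+\psi(y)+O(|y|^5)$ with $\psi$ a real homogeneous quartic. Writing
$\Delta=\sum\partial_\alpha\bar\partial_\alpha$, we have
\[
\pi^n\mu=1+\Delta\psi+O(|y|^3),\qquad\Scal(\omega)(0)=-\Delta^2\psi.
\]
Also $w_0(0,y)=\phi/2$ and $w_1(0,y)=|y|^2-\phi/2$. So at $x=0$ the factor
$|v|+k|v|^3$ in \eqref{eq:R} improves to $|v|^2+k|v|^4$, whence
$\|f_0-e_0\|^2=O(k^{n-2})$. By Lemma \ref{lem:peaks}(i) we then have
$\|f_0-\Pi f_0\|^2=O(k^{n-2})$. Lemma \ref{lem:peaks}(ii) and Pythagoras give
\begin{align*}
B_k(0)&=\|f_0\|^2+O(k^{n-2})
=k^{2n}\int\chi^2\,\frac{\mu(0)^2}{\mu(y)}\,e^{-k(2|y|^2-\phi)}dy+O(k^{n-2})\\
&=\frac{k^n}{\pi^n}\int_{\C^n}\Big(1+\frac{\psi(u)-\Delta\psi(u)}k\Big)
e^{-|u|^2}du+O(k^{n-3/2}).
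\end{align*}
Checking on monomials, the means of $\psi$ and $\Delta\psi$ for the probability
measure $\pi^{-n}e^{-|u|^2}du$ are $\frac12\Delta^2\psi$ and $\Delta^2\psi$.
Thus $a_0=1$ and $a_1=-\frac12\Delta^2\psi=\frac12\Scal(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The interiors of finitely many of the sets $U_1/G$ cover $X$. On each of them,
Propositions \ref{prop:approx}, \ref{prop:twisted} and \ref{prop:untwisted} give
\[
B_k^\orb=\sum_ic_iT^1_{k+i}+O(k^{n-N-1})
=\sum_ic_i\sum_{l=0}^Na_l\,(k+i)^{n-l}+O(k^{n-N-1})
\]
in $C^{2r}$. Expanding the powers of $k+i$ yields the required expansion, with
\[ b_j=\sum_{l=0}^j\binom{n-l}{j-l}a_l\sum_ic_i\,i^{j-l}. \]
The assertions about the $b_j$ now follow from Lemma \ref{lem:coefficients}.
\end{proof}

\begin{rmk}
All of the constants are controlled by finitely many derivatives of $\phi$ and a
positive lower bound for $(\phi_{\alpha\bar\beta})$. So the expansion is uniform
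over $C^\infty$-compact sets of positively curved metrics $h$. The proof also
gives an expansion when $dV$ is any smooth volume form $\tilde\mu\,dy$: replace
$\mu(y)$ by $\tilde\mu(y)$ in $F$, and multiply $E$ by $\mu(x)/\tilde\mu(x)$.
Only the values of the coefficients change.
\end{rmk}

\end{document}
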